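\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Peb}{\mathit{Peb}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\Vars}{\mathit{Vars}}
\newcommand{\BW}{\textsf{BW-Peb}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ol}{\overline}

\title{A Short Proof of the Space Lower Bound\\ for Pebbling Contradictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory used by clause learning SAT solvers is modelled in proof
complexity by the clause space of resolution refutations. Nordstr\"om and
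H{\aa}stad (2008) proved that pebbling contradictions over pyramids of
height~$h$, with at least two variables per vertex, need clause space
$\Theta(h)$, although they can be refuted in linear length and constant
width. Their proof is long, and the simpler arguments found since then
apply to different formulas.

We give a short, self-contained proof for the original formulas, showing
that the space lies between $h/6$ and $h+4$. The proof uses no pebble game.
Its main step replaces $s$ clauses in memory by a Horn formula on at most
$s$ vertices. The same step shows that over an arbitrary graph the clause
space is at least the black-white pebbling price minus~$3$, which answers a
question of Nordstr\"om and H{\aa}stad.
\end{abstract}

\section{Introduction}

Satisfiability of formulas in conjunctive normal form (CNF) is
\textsf{NP}-complete, yet solvers based on clause learning routinely handle
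very large instances. Such a solver stores the clauses that it learns and
has to discard some of them when memory runs out. On an unsatisfiable input,
its run amounts to a refutation in the resolution proof system. Running time
corresponds to the \emph{length} of this refutation, and memory to its
\emph{clause space}, the largest number of clauses held at one time. This
paper concerns a basic example of formulas whose refutations can be short
but cannot use little space.

\subsection{Previous Work}

Clause space was introduced in \cite{ET01,ABRW02}. Atserias and
Dalmau~\cite{AD08} showed that for $k$-CNF formulas it is bounded from
below, up to an additive constant, by the \emph{width} of refutations, that
is, by the size of the largest clause needed.

Space lower bounds that do not come from width have been obtained for the
\emph{pebbling contradictions} $\Peb^d_G$ of~\cite{BW01}. These formulas
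have $d$ variables for each vertex of a directed acyclic graph (DAG)~$G$,
and a vertex counts as true when the disjunction of its variables is true.
They assert that the sources are true, that truth passes from predecessors
to successors, and that the sink is false. For fixed $d$ they have
refutations of linear length and constant width~\cite{BIW04}, and for $d=1$
they also have refutations in constant clause space~\cite{Ben09}.

For $d\ge2$, Nordstr\"om~\cite{Nor09} proved that the space is linear in
the height when $G$ is a complete binary tree. Nordstr\"om and
H{\aa}stad~\cite{NH} proved the same for pyramids, which gave the first
polynomial space lower bound for formulas refutable in constant width. They
define a new game with pebbles that cover several vertices (``blobs''),
translate refutations into this game, and relate its cost to clause space.
They then extend Klawe's analysis~\cite{Kla85} of black-white pebbling to
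the new game.

Ben-Sasson and Nordstr\"om~\cite{BN08,BN11} found a much shorter argument
after changing the formulas. If the disjunction at each vertex is replaced
by exclusive or, then the black-white pebbling price of any DAG is a lower
bound on clause space. Their method needs a function whose value cannot be
fixed by setting one variable. It therefore does not apply to $\Peb^d_G$.

\subsection{Questions Left Open by Previous Research}

Two questions about the original formulas remain. The first is whether the
bound for pyramids has a short proof; we know of no proof other than that
of~\cite{NH}. The second, asked in~\cite{NH}, is whether the black-white
pebbling price bounds the clause space of $\Peb^d_G$ from below for every
DAG. Jaser and Tor\'an~\cite{JT26} recently proved space bounds for these
formulas in tree-like and negative resolution, and they list the case of
general resolution as open.

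\subsection{Our Contribution}

We give a short proof of the main theorem of~\cite{NH}. Write $\Pi_h$ for
the pyramid of height~$h$ and $\Sp(F\vdash0)$ for the least clause space of
a resolution refutation of~$F$.

\begin{theorem}\label{th:main}
For all $h\ge1$ and $d\ge2$,
\[
  h/6\;\le\;\Sp\bigl(\Peb^d_{\Pi_h}\vdash0\bigr)\;\le\;h+4 .
\]
In particular, the clause space is $\Theta(h)$.
\end{theorem}

\begin{corollary}\label{cor:main}
For each $k\ge4$ there are $k$-CNF formulas of size $\Theta(n)$ that have
refutations of length $O(n)$ and width $O(1)$, and whose refutation clause
space is $\Theta(\sqrt n)$.
\end{corollary}

The proof relies on no outside result. As in~\cite{NH}, the lower bound
holds for any sound inference rule. With one further short argument, our
main lemma also settles the second question. Here $\BW(G)$ is the
black-white pebbling price of~$G$.

\begin{theorem}\label{th:general}
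Let $G$ be a DAG with a unique sink in which every non-source has
indegree~$2$. For all $d\ge2$, we have $\Sp(\Peb^d_G\vdash0)\ge\BW(G)-3$.
\end{theorem}

\section{Proof Overview and Paper Organization}

\subsection{Proof Idea for the Space Bound}

The proofs in \cite{NH,BN11} record what the clauses in memory imply about
the vertices. For $\Peb^d_G$ this is awkward, because a single clause can
say that one of many vertices is true. This is the reason for the blobs
in~\cite{NH}. We go in the opposite direction and maintain a Horn formula
over the vertices that \emph{implies} the clauses in memory, once one
variable per vertex has been selected and the others have been set to false.

Such a formula can be made to mention only one vertex per clause in memory.
Since it is Horn, it needs at most one positive literal from each clause.
If it needs a negative literal on some further vertex, then selecting
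another variable for that vertex satisfies the clause outright.

For the pyramid, the Horn formula consists of the propagation clauses, the
negated sink, and a set $U$ of vertices assumed true. The set $U$ has to
grow only when a source axiom is downloaded. If $U$ is more than three times
as large as the memory, then some triangle in the pyramid contains many
vertices of $U$ and few vertices that matter. We trade the former for the
latter. A potential function shows that such trades cannot carry $U$ up to
the sink unless the space is at least $h/6$.

\subsection{Ideas Taken from Earlier Work}

The potential function, and the plan of shrinking $U$ before adding a
source, are due to Klawe~\cite{Kla85} and are also used in~\cite{NH}. We
replace the structure theory of hiding sets in those papers by the merging
of triangles, a known argument from bootstrap percolation. See
\cite[Section~5.2]{SS24} for triangles and \cite{AL88} for the analogue
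with rectangles. Lemma~\ref{lem:horn} is a classical fact about Horn
formulas~\cite{McK43}. Restricting a substituted formula back to the
original one is a standard device, and so is charging one variable to each
clause in memory~\cite{ET01,ABRW02}. Section~\ref{sec:general} adapts a
theorem of Ben-Sasson~\cite{Ben09}, following the overall plan
of~\cite{BN08,BN11}. The ingredient that we believe to be new is
Lemma~\ref{lem:compress}, together with the invariant that it maintains.

\subsection{Paper Organization}

Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:horn} proves the main lemma, and
Section~\ref{sec:pyramid} derives Theorem~\ref{th:main} from it.
Section~\ref{sec:general}, which is not needed for Theorem~\ref{th:main},
treats arbitrary DAGs. Section~\ref{sec:conclusion} lists open problems.

\section{Formal Preliminaries}\label{sec:prelim}

\subsection{The Resolution Proof System}

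A clause is a set of literals, and a CNF formula is a set of clauses. A
clause is \emph{Horn} if it has at most one positive literal, and a formula
is Horn if all its clauses are. We write $\Vars(F)$ for the set of variables
of~$F$, and $F\vDash F'$ if every model of $F$ satisfies~$F'$. An assignment
is identified with the set of variables that it makes true.

A \emph{resolution refutation} of $F$ is a sequence of clause sets, or
\emph{configurations}, $\C_0,\dots,\C_\tau$ such that $\C_0=\emptyset$ and
$\C_\tau$ contains the empty clause. Each step does one of the following:
\begin{itemize}
\item it \emph{downloads} a clause of $F$ (an \emph{axiom}) that is not in
the current configuration;
\item it \emph{erases} a clause;
\item it \emph{infers} $B\lor C$ from clauses $B\lor x$ and $C\lor\ol x$ in
the current configuration.
\end{itemize}
The \emph{clause space} of the refutation is $\max_t|\C_t|$, its
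\emph{length} is the number of downloads and inferences, and its
\emph{width} is the size of its largest clause. Our lower bounds use only
that $\C_{t-1}\vDash\C_t$ at every step other than a download.

\subsection{Pebbling Contradictions and Pyramids}

Throughout, $G$ is a DAG with vertex set $V$ and unique sink~$z$, and each
non-source has exactly two predecessors.

\begin{definition}[\cite{BW01}]
The formula $\Peb^d_G$ has variables $x(v)_1,\dots,x(v)_d$ for each
$v\in V$. With $P_v=\bigvee_{i=1}^d x(v)_i$, its clauses are
\begin{itemize}
\item the \emph{source axioms} $P_v$, for every source $v$;
\item the \emph{pebbling axioms} $\ol{x(p)_i}\lor\ol{x(q)_j}\lor P_v$, for
every vertex $v$ with predecessors $p,q$ and all $i,j\in[d]$;
\item the \emph{target axioms} $\ol{x(z)_i}$, for all $i\in[d]$.
\end{itemize}
\end{definition}

We also use the vertices themselves as variables. The \emph{pattern} of an
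axiom of these three kinds is the Horn clause $v$, $\ol p\lor\ol q\lor v$ or
$\ol z$, respectively.

A DAG is \emph{layered of height $h$} if its vertices lie on levels
$0,\dots,h$, with all sources on level~$0$, the sink on level~$h$, and every
edge going up one level. The pyramid is such a graph, and we give it the
following coordinates.

\begin{definition}
The vertices of $\Pi_h$ are the triples $v=(v_1,v_2,v_3)$ of nonnegative
integers with sum~$h$. The level of $v$ is~$v_3$. If $v_3>0$, then the
predecessors of $v$ are $(v_1+1,v_2,v_3-1)$ and $(v_1,v_2+1,v_3-1)$.
\end{definition}

\section{Small Configurations Are Supported by Small Horn Formulas}
\label{sec:horn}

A \emph{selector} is a map $\rho\colon V\to[d]$. It acts on clauses by
setting $x(v)_i$ to false for all $i\ne\rho(v)$ and renaming
$x(v)_{\rho(v)}$ to~$v$. We say that $\rho$ \emph{kills} a clause $C$ if
this makes $C$ true, that is, if $C$ contains a literal $\ol{x(v)_i}$ with
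$i\neq\rho(v)$. Otherwise $C$ becomes a clause $C|_\rho$ over~$V$. We write
$\C|_\rho$ for the set of all $C|_\rho$ such that $C\in\C$ is not killed.

\begin{definition}
A formula $F$ over $V$ \emph{supports} a configuration $\C$ if
$F\vDash\C|_\rho$ for some selector~$\rho$.
\end{definition}

A selector preserves implications and the empty clause, and it either kills
an axiom or turns it into its pattern. This gives the following.

\begin{observation}\label{obs:steps}
Suppose that $F$ supports $\C$.
\begin{enumerate}
\item If $\C\vDash\C'$, then $F$ supports $\C'$.
\item If $C$ is an axiom with pattern $A$, then $F\cup\{A\}$ supports
$\C\cup\{C\}$.
\item If $\C$ contains the empty clause, then $F$ is unsatisfiable.
\end{enumerate}
\end{observation}

We can now state the main lemma.

\begin{lemma}\label{lem:compress}
Let $d\ge2$. If a Horn formula $F$ supports $\C$, then $F$ implies a Horn
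formula $H$ that supports $\C$ and has $|\Vars(H)|\le|\C|$.
\end{lemma}

The proof needs one standard fact.

\begin{lemma}\label{lem:horn}
If a Horn formula $F$ implies a clause $D$, then it implies a Horn subclause
of~$D$.
\end{lemma}

\begin{proof}
Let $N$ be the set of variables negated in $D$. We may assume that $D$ has a
positive literal. If the claim fails, then for each positive literal $v$ of
$D$ there is a model of $F$ that contains $N$ but not~$v$. The intersection
of these models falsifies~$D$. But an intersection of models of a Horn
clause is again a model of it, so this contradicts $F\vDash D$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Among the selectors $\rho$ with $F\vDash\C|_\rho$, choose one that kills as
many clauses of $\C$ as possible. For each $C\in\C$ we mark at most one
vertex.
\begin{itemize}
\item If $C$ is killed, mark one vertex $v$ such that $C$ contains a literal
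$\ol{x(v)_i}$ with $i\ne\rho(v)$.
\item Otherwise, use Lemma~\ref{lem:horn} to choose a Horn clause
$H_C\subseteq C|_\rho$ implied by~$F$. If $H_C$ has a positive literal, mark
that vertex.
\end{itemize}
Let $H$ be the set of all the clauses $H_C$. Then
$F\vDash H\vDash\C|_\rho$, so it suffices to show that every variable of $H$
is marked.

Suppose that $w\in\Vars(H)$ is unmarked. Then $w$ occurs only negatively
in~$H$. Since $d\ge2$, there is a selector $\rho'$ that differs from $\rho$
exactly at~$w$. Consider any $C\in\C$.
\begin{itemize}
\item If $\rho$ kills $C$, then so does $\rho'$, because the vertex marked
for $C$ is not~$w$.
\item If $w$ occurs in $H_C$, then $C$ contains $\ol{x(w)_{\rho(w)}}$, so
$\rho'$ kills~$C$.
\item If $w$ does not occur in $H_C$, then either $\rho'$ kills $C$ or
$H_C\subseteq C|_{\rho'}$.
\end{itemize}
Hence $F\vDash\C|_{\rho'}$. The second case occurs at least once, so $\rho'$
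kills more clauses than~$\rho$. This contradicts the choice of~$\rho$.
\end{proof}

\section{A Tight Bound for the Pyramid}\label{sec:pyramid}

\subsection{Definitions and Two Lemmas}

Let $G=\Pi_h$. A set of vertices is \emph{closed} if it contains every
non-source whose two predecessors it contains. For $U\subseteq V$, let
$\Gamma(U)$ be the Horn formula consisting of the unit clauses $v$ for
$v\in U$ and the patterns of all pebbling and target axioms. The models of
$\Gamma(U)$ are the closed sets that contain $U$ and do not contain~$z$.

\begin{definition}[Measure \cite{Kla85}]
Let $U_{\ge j}$ be the set of vertices of $U$ on level $j$ or higher. Put
$\mu_j(U)=j+2|U_{\ge j}|$ if $U_{\ge j}\neq\emptyset$, and $\mu_j(U)=0$
otherwise. The \emph{measure} of $U$ is $\mu(U)=\max_{j\ge0}\mu_j(U)$.
\end{definition}

The following two lemmas are proved in Section~\ref{sec:triangles}.

\begin{lemma}\label{lem:final}
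If $\Gamma(U)$ is unsatisfiable, then $\mu(U)\ge h+2$.
\end{lemma}

\begin{lemma}\label{lem:shrink}
Let $z\in M\subseteq V$ and $|U|>3|M|$. Then there is a set $U'$ with
$|U'|<|U|$ and $\mu(U')\le\mu(U)$ such that every formula over $M$ implied
by $\Gamma(U)$ is also implied by $\Gamma(U')$.
\end{lemma}

\subsection{The Lower Bound Assuming the Lemmas}

\begin{proposition}\label{pr:lower}
For $d\ge2$, every refutation of $\Peb^d_{\Pi_h}$ has clause space at least
$h/6$.
\end{proposition}

\begin{proof}
Let $\C_0,\dots,\C_\tau$ be a refutation in space~$s$. Call $U$ \emph{good
at time $t$} if $\Gamma(U)$ supports $\C_t$ and $\mu(U)\le6s+2$. We show by
induction that there is a good set at every time. For a set $U$ that is good
at time~$\tau$, the formula $\Gamma(U)$ is unsatisfiable.
Lemma~\ref{lem:final} then gives $h+2\le6s+2$, as required.

The empty set is good at time~$0$. Let $U$ be a smallest set that is good at
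time $t-1$. By Observation~\ref{obs:steps}, $U$ is also good at time $t$
unless step $t$ downloads the axiom of a source~$v$. So suppose that it
does, and note that then $|\C_{t-1}|\le s-1$.

By Lemma~\ref{lem:compress}, $\Gamma(U)$ implies a formula $H$ on at most
$s-1$ variables that supports $\C_{t-1}$. If $|U|>3s$, then
Lemma~\ref{lem:shrink} with $M=\Vars(H)\cup\{z\}$ gives a smaller set $U'$
with $\mu(U')\le\mu(U)$ and $\Gamma(U')\vDash H$. This set would be good at
time $t-1$, contrary to the choice of~$U$. Hence $|U|\le3s$.

Now $\Gamma(U\cup\{v\})$ supports $\C_t$. Since $v$ is on level~$0$, adding
it to $U$ can change only $\mu_0$, and
$\mu_0(U\cup\{v\})\le2(3s+1)=6s+2$. So $U\cup\{v\}$ is good at time~$t$.
\end{proof}

\subsection{Covering a Vertex Set by Triangles}\label{sec:triangles}

Both lemmas follow from one geometric fact.

\begin{lemma}\label{lem:cover}
Every $X\subseteq V$ is covered by pairwise disjoint closed sets
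$T_1,\dots,T_k$ such that
\begin{enumerate}
\item[(a)] the two predecessors of a vertex never lie in two different
sets~$T_i$;
\item[(b)] each $T_i$ lies within $|X\cap T_i|$ consecutive levels.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequalities, minima and maxima of triples are taken coordinatewise. For a
triple $a$ of nonnegative integers, let
\[
  \Delta(a)=\{v\in V: v\ge a\},\qquad \sigma(a)=h+1-a_1-a_2-a_3 .
\]
The \emph{triangle} $\Delta(a)$ is closed, since a non-source is at least
the minimum of its two predecessors. If it is nonempty, it occupies the
$\sigma(a)$ levels from $a_3$ to $h-a_1-a_2$.

We maintain a partition of $X$ in which each part $Q$ carries a triple $a$
with $Q\subseteq\Delta(a)$ and $\sigma(a)\le|Q|$. Initially the parts are
the singletons $\{v\}$, with $a=v$. Whenever two parts carry triples $a,b$
with $\sigma(\max(a,b))\ge0$, we merge them and give the union the triple
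$\min(a,b)$. This is allowed because $\Delta(\min(a,b))$ contains both
triangles and
\[
  \sigma(\min(a,b))=\sigma(a)+\sigma(b)-\sigma(\max(a,b))
  \le\sigma(a)+\sigma(b).
\]
When no merge is possible, let $T_1,\dots,T_k$ be the triangles of the
parts. They cover $X$ and satisfy~(b). If $p\in\Delta(a)$ and
$q\in\Delta(b)$, where $a$ and $b$ belong to different parts, then
$\sigma(\max(p,q))\le\sigma(\max(a,b))<0$. But $\sigma(\max(p,q))$ equals
$1$ if $p=q$, and it equals $0$ if $p$ and $q$ are the two predecessors of a
vertex. So the triangles are disjoint and satisfy~(a).
\end{proof}

By (a), if we choose a closed subset of each $T_i$, then the union of these
subsets is closed.

\begin{proof}[Proof of Lemma~\ref{lem:final}]
Apply Lemma~\ref{lem:cover} to $X=U$. The union of the sets $T_i$ is closed
and contains~$U$. It is not a model of $\Gamma(U)$, so some $T_i$
contains~$z$. Let $L$ be the lowest level of this~$T_i$. By~(b) we have
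$|U_{\ge L}|\ge|U\cap T_i|\ge h-L+1$, and so
$\mu_L(U)\ge L+2(h-L+1)\ge h+2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
Apply Lemma~\ref{lem:cover} to $X=U\cup M$. Since $|U|>3|M|$, one of the
disjoint sets, say $T=T_1$, satisfies $u>3m$, where $u=|U\cap T|$ and
$m=|M\cap T|$. Let
\[
  U'=(U\setminus T)\cup(M\cap T).
\]
Then $|U'|=|U|-u+m<|U|$.

\emph{The measure does not increase.} Let $L$ be the lowest level of~$T$.
By~(b), all of $T$ lies below level $L+u+m$. So if $j\le L$ or
$j\ge L+u+m$, then $|U'_{\ge j}|\le|U_{\ge j}|$ and hence
$\mu_j(U')\le\mu_j(U)$. For the remaining $j$,
\[
  \mu_j(U')\le j+2|U'_{\ge L}|
  <(L+u+m)+2\bigl(|U_{\ge L}|-u+m\bigr)
  =\mu_L(U)-(u-3m)<\mu(U).
\]

\emph{Consequences over $M$ are preserved.} It suffices to show that every
model $Y'$ of $\Gamma(U')$ agrees on $M$ with some model $Y$ of $\Gamma(U)$.
Take
\[
  Y=T\cup\bigcup_{i\ge2}(Y'\cap T_i).
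\]
This set is closed by~(a). It contains $U$, because
$U\setminus T\subseteq Y'$ and the sets $T_i$ cover~$U$. It agrees with $Y'$
on $M$, because $M\cap T\subseteq Y'$ and the sets $T_i$ cover~$M$. In
particular $z\notin Y$, so $Y$ is a model of $\Gamma(U)$.
\end{proof}

\subsection{Wrapping up the Proof}

The upper bounds are well known \cite{BIW04,NH}. We include the argument.

\begin{proposition}\label{pr:upper}
The formula $\Peb^d_G$ has a refutation of length $O(d^2|V|)$ and width
$O(d)$. If $G$ is layered of height $h$, then it also has a refutation in
clause space at most $h+4$.
\end{proposition}

\begin{proof}
Let $v$ have predecessors $p$ and $q$, and suppose that $P_p$ and $P_q$ are
in memory. Start a running clause at~$P_p$. For $i=1,\dots,d$, resolve $P_q$
successively with the $d$ axioms $\ol{x(p)_i}\lor\ol{x(q)_j}\lor P_v$ to
obtain $\ol{x(p)_i}\lor P_v$, and resolve this with the running clause. At
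the end the running clause is~$P_v$. This takes length $O(d^2)$ and width
$O(d)$. It needs at most five clauses at a time: $P_q$, the running clause,
two premises and their resolvent.

Deriving all the clauses $P_v$ in topological order, and then resolving
$P_z$ with the target axioms, proves the first claim. For the second,
derive $P_v$ recursively: derive $P_p$, keep it while deriving $P_q$, and
then proceed as above. By induction, a vertex on level $\ell$ needs space at
most $\ell+4$. The final steps with the target axioms need space~$3$.
\end{proof}

Propositions~\ref{pr:lower} and~\ref{pr:upper} prove Theorem~\ref{th:main}.
For fixed $d$, the formula $\Peb^d_{\Pi_h}$ is a $(d+2)$-CNF formula of size
$\Theta(h^2)$. Taking $d=k-2$ and $h=\lfloor\sqrt n\rfloor$ gives
Corollary~\ref{cor:main}.

\section{Resolution Refutations Induce Black-White Pebblings}
\label{sec:general}

In the \emph{black-white pebble game}~\cite{CS76}, each vertex holds at most
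one pebble. A white pebble may be placed on an empty vertex, and a black
pebble removed, at any time. A black pebble may be placed on an empty
vertex~$v$, and a white pebble removed from~$v$, when all predecessors of
$v$ hold pebbles. The price $\BW(G)$ is the least number of pebbles that
suffices to go from the empty graph to a single black pebble on~$z$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Take a refutation in space $s$, and let $A_1,\dots,A_n$ be the patterns of
the axioms that it downloads, in order. Put $F_0=\emptyset$ and
$F_i=H_i\cup\{A_i\}$, where $H_i$ is obtained by applying
Lemma~\ref{lem:compress} to $F_{i-1}$ and the configuration just before the
$i$th download. By Observation~\ref{obs:steps} and induction, $F_i$ supports
every configuration from the $i$th download until the next one. So the
formulas are well defined, $F_{i-1}\vDash H_i$, and $F_n$ is unsatisfiable.
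The set $M_i=\Vars(F_i)$ has size at most $(s-1)+3=s+2$.

A \emph{stay} of a vertex $v$ is a maximal interval of indices $i$ with
$v\in M_i$. Going through the vertices in topological order, call a stay of
$v$ \emph{justified} if it contains an index $i$ such that $A_i$ is the
source or pebbling pattern for~$v$ and every predecessor of $v$ has a
justified stay containing~$i$. Fix one such $i$ as the \emph{witness} of the
stay. Let $Y_i\subseteq M_i$ be the set of vertices that have a justified
stay containing~$i$.

\emph{The sink has a justified stay.} Suppose that it has none. Then $Y_i$
satisfies $A_i$ for every~$i$, by the definition of justified stays. We show
by induction that $Y_i$ satisfies $F_i$, which is absurd for $i=n$. The case
$i=0$ is trivial. The sets $Y_{i-1}$ and $Y_i$ agree on $M_{i-1}\cap M_i$,
so their union agrees with $Y_{i-1}$ on $M_{i-1}$ and with $Y_i$ on~$M_i$.
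The union therefore satisfies $F_{i-1}$, and hence~$H_i$. Thus $Y_i$
satisfies $H_i$ as well as~$A_i$.

\emph{The justified stays form a pebbling.} In round $i=1,\dots,n$, first
remove the pebbles from $Y_{i-1}\setminus Y_i$, and then place white pebbles
on $Y_i\setminus Y_{i-1}$. If $i$ is the witness of a stay of~$v$, then all
predecessors of $v$ are in~$Y_i$, and we replace the white pebble on $v$ by
a black one. Each justified stay contains its witness. So the pebbles
removed at the start of a round are black, and so are those left after
round~$n$. At most $s+2$ pebbles are in use at any time, and at some point
$z$ receives a black pebble. We leave that pebble in place, skip all later
moves on~$z$, and remove the other pebbles at the end. This gives
$\BW(G)\le s+3$.
\end{proof}

Known pebbling bounds now transfer directly to $\Peb^d_G$ for $d\ge2$.
\begin{itemize}
\item Klawe~\cite{Kla85} proved that every layered \emph{spreading} DAG of
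height $h$ has black-white pebbling price at least $h/2-O(1)$; see Section~9
of the arXiv version of~\cite{NH} for the definition and this formulation.
With Proposition~\ref{pr:upper}, we recover the bound $\Theta(h)$ that
\cite{NH} proves for this whole class. For pyramids, the lower bound in
Theorem~\ref{th:main} improves to $h/2-O(1)$.
\item Gilbert and Tarjan~\cite{GT78} proved that there are DAGs with
$\Theta(n)$ vertices, indegrees $0$ and~$2$, and black-white pebbling price
$\Omega(n/\log n)$. Over these graphs, $\Peb^2_G$ is a $4$-CNF formula that
is refutable in length $O(n)$ and width $O(1)$ but needs clause space
$\Omega(n/\log n)$. This separation was obtained in~\cite{BN08} for
$6$-CNF formulas built with exclusive or.
\end{itemize}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have proved the space bound for pebbling contradictions over pyramids by
maintaining a Horn formula that implies the restricted clauses in memory.
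The argument uses $d\ge2$ only once, to change the selector at one vertex,
and it extends to all DAGs. Two gaps remain between the upper and lower
bounds.

The clause space of $\Peb^d_G$ is at most the black pebbling price of $G$
plus a constant~\cite{NH}, and we have shown that it is at least the
black-white price minus a constant. These two prices can differ
asymptotically. The following question is also open for the formulas built
with exclusive or~\cite{JT26}.

\begin{openproblem}
Is $\Sp(\Peb^2_G\vdash0)=O(\BW(G))$ for every DAG $G$?
\end{openproblem}

For pyramids, the clause space lies between $h/2-O(1)$ and $h+4$.

\begin{openproblem}
What is the leading constant in $\Sp(\Peb^2_{\Pi_h}\vdash0)$?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{AL88} M.~Aizenman and J.~L. Lebowitz. Metastability effects in
bootstrap percolation. \emph{Journal of Physics A}, 21:3801--3813, 1988.

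\bibitem{ABRW02} M.~Alekhnovich, E.~Ben-Sasson, A.~A. Razborov, and
A.~Wigderson. Space complexity in propositional calculus. \emph{SIAM Journal
on Computing}, 31(4):1184--1211, 2002.

\bibitem{AD08} A.~Atserias and V.~Dalmau. A combinatorial characterization
of resolution width. \emph{Journal of Computer and System Sciences},
74(3):323--334, 2008.

\bibitem{Ben09} E.~Ben-Sasson. Size-space tradeoffs for resolution.
\emph{SIAM Journal on Computing}, 38(6):2511--2525, 2009.

\bibitem{BIW04} E.~Ben-Sasson, R.~Impagliazzo, and A.~Wigderson. Near
optimal separation of tree-like and general resolution.
\emph{Combinatorica}, 24(4):585--603, 2004.

\bibitem{BN08} E.~Ben-Sasson and J.~Nordstr\"om. Short proofs may be
spacious: An optimal separation of space and length in resolution. In
\emph{Proceedings of FOCS}, 2008.

\bibitem{BN11} E.~Ben-Sasson and J.~Nordstr\"om. Understanding space in
proof complexity: Separations and trade-offs via substitutions. In
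\emph{Proceedings of ICS}, 2011. arXiv:1008.1789.

\bibitem{BW01} E.~Ben-Sasson and A.~Wigderson. Short proofs are
narrow---resolution made simple. \emph{Journal of the ACM}, 48(2):149--169,
2001.

\bibitem{CS76} S.~A. Cook and R.~Sethi. Storage requirements for
deterministic polynomial time recognizable languages. \emph{Journal of
Computer and System Sciences}, 13(1):25--37, 1976.

\bibitem{ET01} J.~L. Esteban and J.~Tor\'an. Space bounds for resolution.
\emph{Information and Computation}, 171(1):84--97, 2001.

\bibitem{GT78} J.~R. Gilbert and R.~E. Tarjan. Variations of a pebble game
on graphs. Technical Report STAN-CS-78-661, Stanford University, 1978.

\bibitem{JT26} L.-M. Jaser and J.~Tor\'an. The blue pebbling cost and the
space in tree-like and negative Resolution. arXiv:2608.06443, 2026.

\bibitem{Kla85} M.~M. Klawe. A tight bound for black and white pebbles on
the pyramid. \emph{Journal of the ACM}, 32(1):218--228, 1985.

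\bibitem{McK43} J.~C.~C. McKinsey. The decision problem for some classes of
sentences without quantifiers. \emph{Journal of Symbolic Logic}, 8:61--76,
1943.

\bibitem{Nor09} J.~Nordstr\"om. Narrow proofs may be spacious: Separating
space and width in resolution. \emph{SIAM Journal on Computing},
39(1):59--121, 2009.

\bibitem{NH} J.~Nordstr\"om and J.~H{\aa}stad. Towards an optimal separation
of space and length in resolution. arXiv:0803.0661, 2008. Journal version in
\emph{Theory of Computing}, 9(14):471--557, 2013.

\bibitem{SS24} V.~Salo and J.~Schabanel. Solitaire of independence.
arXiv:2409.19360, 2024.

\end{thebibliography}

\end{document}
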